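\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\go}{\omega}
\newcommand{\gL}{\Lambda}
\newcommand{\gs}{\sigma}
\newcommand{\ceq}{\coloneqq}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[The critical snake in random conductances]{A short proof of recurrence and transience for the critical snake in random conductances}
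\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Legrand, Sabot and Schapira proved that, under moment and independence assumptions, the random walk in random conductances on $\bbZ^d$ indexed by Kesten's tree is recurrent for $d\leq4$ and transient for $d\geq5$. We give a short, self-contained proof of this theorem, under weaker hypotheses. Recurrence follows from a deterministic fact: it holds on every network whose volume growth is at most quartic. On $\bbZ^d$, $d\leq 4$, a first moment on the conductances is therefore enough. Transience follows from Thomson's principle and a trace inequality. The proof uses no pointwise estimate on the heat kernel or Green's function, no second moment method and no 0--1 law.
\end{abstract}

\maketitle

\section{Introduction}
The critical snake is the random walk indexed by a critical Bienaym\'e-Galton-Watson (BGW) tree conditioned to survive. On the homogeneous lattice $\bbZ^d$ its critical dimension for recurrence is four, see Benjamini and Curien~\cite{BC12} and Le Gall and Lin~\cite{LGL16}, as well as~\cite{Aur26} for offspring laws with infinite variance. Legrand, Sabot and Schapira~\cite{LSS24} extended this dichotomy to random conductances. Their proof, the only one we know of, combines a 0--1 law, a truncated second moment method, and the quenched heat kernel and Green's function bounds of Andres and Halberstam~\cite{AH21}. We show here that all three ingredients can be dispensed with.

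\subsection{Statement of the result}
Throughout, $\bq=(q_k)_{k\geq0}$ is an offspring distribution with mean one and $q_1\neq1$, and $\gs^2\ceq\sum_k k(k-1)q_k\in(0,+\infty]$. \emph{Kesten's tree}~\cite{Kes86} is built along an infinite ray issued from the root, the \emph{spine}. Each vertex of the spine, independently, has $k$ children with probability $kq_k$. One of them continues the spine, and the other $k-1$ are the roots of independent BGW trees with offspring distribution $\bq$.

\begin{definition}\label{def:network}
$(i)$ A \emph{network} is a countably infinite set $V$ with weights $\go_{x,y}=\go_{y,x}\in[0,+\infty)$, such that the graph formed by the pairs with $\go_{x,y}>0$ is connected and locally finite. Loops are allowed. We set
\[
\pi(x)\,\ceq\,\sum_{y}\go_{x,y}\,,\qquad P(x,y)\,\ceq\,\frac{\go_{x,y}}{\pi(x)}\,,\qquad Ph(x)\,\ceq\,\sum_yP(x,y)h(y)\,.
\]

$(ii)$ An \emph{environment} is a random network on $\bbZ^d$ in which, for $x\neq y$, one has $\go_{x,y}>0$ if and only if $x$ and $y$ are nearest neighbours (written $x\sim y$). It is \emph{stationary} if its law $\bbP$ is invariant under translations.
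\end{definition}

Given a network and a rooted tree, the tree-indexed walk started from $x$ places the root at $x$, and each child makes an independent $P$-step from the position of its parent. When the tree is Kesten's tree, this is the \emph{critical snake}. We call it \emph{recurrent} if it visits every site infinitely often, and \emph{transient} if it visits every site finitely often. In an environment, the snake starts from $0$ and $\bP$ denotes its annealed law.

\begin{theorem}\label{thm:main}
$(i)$ Let $d\geq5$, $\gs^2<+\infty$, and $p,q\in[2,+\infty]$ with $1/p+1/q\leq1/2$. If the environment is stationary, $\pi(0)\in L^p(\bbP)$ and $\go_{0,x}^{-1}\in L^q(\bbP)$ for $x\sim0$, then the critical snake is $\bP$-a.s.\ transient.

$(ii)$ Let $d\leq4$. If $\sup_{x}\bbE\pi(x)<+\infty$, then the critical snake is $\bP$-a.s.\ recurrent.
\end{theorem}

\begin{remark}
This contains the main theorem of~\cite{LSS24} (Theorem~1.5 in the arXiv version, whose numbering we use). There the environment is stationary, ergodic and without loops, and $\bq$ has a third moment. Transience is obtained when $1/p+1/q<2/d$, and $2/d<1/2$ for $d\geq5$. Recurrence is obtained under finite range dependence, when $\go$ and $\go^{-1}$ lie in $L^p(\bbP)$ for some large, unspecified $p$. Part~$(ii)$ above confirms the prediction of~\cite{LSS24} that $p=1$ suffices.
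\end{remark}

Part~$(ii)$ is an immediate consequence of the following criterion, in which $B_n$ is the ball of radius $n$ for the graph distance around some vertex $o$.

\begin{theorem}\label{thm:volume}
Consider a network such that
\begin{equation}\label{eq:volume}
\liminf_{n\to+\infty}\,n^{-4}\,\pi(B_n)\,<\,+\infty\,.
\end{equation}
Then, from any starting point, the critical snake is almost surely recurrent.
\end{theorem}

Let us describe the two arguments. For transience, it is enough to bound $\sum_n(n+1)P^n(0,0)$. Once averaged over a box, this quantity is controlled by the trace of the square of the Green matrix. Such a trace is monotone for the order of quadratic forms, so Thomson's principle applies to it and no pointwise bound is needed.

For recurrence, let $u$ be the probability that a walk indexed by an unconditioned BGW tree hits $o$, and let $v$ be the probability that the snake avoids $o$. Branching forces $u\in\ell^2(\pi)$ on any network. Moreover $v$ solves the linearization of the equation satisfied by $u$, which makes $u\nabla v-v\nabla u$ a flow with non-negative divergence. Its flux at distance $R$ is $o(R^{-2}\pi(B_{4R})^{1/2})$. Under~\eqref{eq:volume} the flux must vanish, and this forces $v\equiv0$.

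\subsection{Some comments and open questions}
\emph{Origin of the tools.}
Comparing averaged return probabilities by means of traces is a known device, see Fontes and Mathieu~\cite{FM06}, Aldous and Lyons~\cite{AL07}, and Lyons~\cite{Lyo17}, who traces it back to Benjamini and Schramm. Thomson's principle and flows built from random paths are classical~\cite[Ch.~2]{LP16}, and the flow generated by P\'olya's urn is taken from Levin and Peres~\cite{LP10}. The reduction of transience to the series $\sum_n nP^n(0,0)$ is that of~\cite[Lemma~4.1]{LSS24}.

The equation for $u$ is the standard discrete counterpart of the equation $\Delta u=u^2$ for super-Brownian motion~\cite{DIP89}. Its relation to the snake, through killed random walks, is exploited in~\cite{Zhu17,RT24}. Lemma~\ref{lem:cacc} below is the usual Caccioppoli inequality, which underlies the Liouville theorems of Yau~\cite{Yau76} and Karp~\cite{Kar82} (see~\cite{HK14} for graphs). We prove everything that we use.

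\smallskip
\emph{Quartic volume growth.}
The exponent in~\eqref{eq:volume} is familiar from the study of biparabolicity, that is, of the failure of Green's function to be square summable. See Faraji and Grigor'yan~\cite{FG19} for manifolds, and Hao and Sun~\cite{HS24} and Gu, Hao, Huang and Sun~\cite{GHHS26} for graphs. For the snake, such results say that the \emph{expected} number of visits to a site is infinite. Theorem~\ref{thm:volume} gives the almost sure statement, by a different argument. It remains true under the condition $\sum_n n^3/\pi(B_n)=+\infty$ which appears in~\cite{GHHS26}, see Remark~\ref{rem:sum}.

\smallskip
\emph{Remaining questions.}
Two questions from~\cite[Section~1.2]{LSS24} are not settled here: whether $\sum_n nP^n(0,0)$ converges for $d\geq5$ without any moment assumption, and whether divergence of this series always implies recurrence.

\subsubsection*{Outline of the paper}
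Section~\ref{sec:green} contains the averaged bound on return probabilities. In Section~\ref{sec:transrec} we deduce transience from it, and then prove recurrence. The latter proof is independent of Section~\ref{sec:green}.

\subsubsection*{Notation}
On $\bbZ^d$ we write $|\cdot|$ for the $\ell^1$ norm, $\be_1,\ldots,\be_d$ for the canonical basis, and $\gL_m\ceq\bbZ^d\cap[-m,m]^d$. The letter $c$ stands for a finite positive constant whose value may vary; in Section~\ref{sec:green} it depends only on $d$, $p$, $q$ and $\bbP$.

\section{An averaged Green's function estimate}\label{sec:green}
In this section the assumptions of Theorem~\ref{thm:main}.$(i)$ are in force, and we prove the following.

\begin{proposition}\label{prop:return}
One has $\bbE\sum_{n\geq0}(n+1)P^n(0,0)<+\infty$.
\end{proposition}

For a box $\gL$, let $P_\gL$ be the restriction of $P$ to $\gL\times\gL$ and let $D$ be the diagonal matrix with entries $\pi(x)$, $x\in\gL$. The Green matrix of the walk killed outside $\gL$ is the symmetric matrix
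\[
g_\gL\,\ceq\,(D-DP_\gL)^{-1}\,=\,\sum_{n\geq0}P_\gL^n\,D^{-1}\,.
\]

We compare $g_\gL$ with an explicit kernel. Let $(\Gamma_n)_{n\geq0}$ be P\'olya's urn with $d$ colours: $\Gamma_0=0$ and, given $\Gamma_n=z$, one has $\Gamma_{n+1}=z+\be_i$ with probability $(z_i+1)/(n+d)$. We write edges as $e=(z,z+\be_i)$, and let $\theta_x(e)$ be the probability that the path $x+\Gamma$ crosses $e$. These numbers do not depend on the environment. Define
\[
K(x,y)\,\ceq\,\sum_e\frac{\theta_x(e)\,\theta_y(e)}{\go_e}\,,\qquad x,y\in\bbZ^d\,.
\]

\begin{lemma}\label{lem:K}
For all $x,y\in\bbZ^d$, one has $\|K(x,y)\|_{L^q(\bbP)}\leq c\,(1+|x-y|)^{2-d}$. In particular $K$ is a.s.\ finite.
\end{lemma}

\begin{lemma}[Thomson's principle]\label{lem:thomson}
Almost surely, $0\leq\langle a,g_\gL a\rangle\leq\langle a,Ka\rangle$ for every box $\gL$ and every $a\in\R^\gL$, where $\langle\cdot,\cdot\rangle$ is the Euclidean scalar product and $K$ is restricted to $\gL\times\gL$.
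\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:return}]
Take $\gL=\gL_{2m}$, and set $M\ceq D^{1/2}g_\gL D^{1/2}$ and $N\ceq D^{1/2}KD^{1/2}$. By Lemma~\ref{lem:thomson}, both $N-M$ and $N+M$ are positive semi-definite, so that $\tr N^2-\tr M^2=\tr[(N-M)(N+M)]\geq0$. As $M$ is conjugate to $\sum_nP_\gL^n$, this reads
\begin{equation}\label{eq:trace}
\sum_{x\in\gL}\sum_{n\geq0}(n+1)P_\gL^n(x,x)\,\leq\,\sum_{x,y\in\gL}\pi(x)\pi(y)K(x,y)^2\,.
\end{equation}
On the left, keep only the terms with $x\in\gL_m$ and $n\leq m$, for which $P_\gL^n(x,x)=P^n(x,x)$. Now take expectations. We use stationarity on the left, and on the right H\"older's inequality (recall that $2/p+2/q\leq1$) and Lemma~\ref{lem:K}. This gives
\[
\#\gL_m\;\bbE\sum_{n=0}^m(n+1)P^n(0,0)\,\leq\,c\,\#\gL_{2m}\,\|\pi(0)\|_{L^p(\bbP)}^2\sum_{z\in\bbZ^d}(1+|z|)^{4-2d}\,.
\]
The last series converges because $d\geq5$, and $\#\gL_{2m}\leq2^d\,\#\gL_m$. It remains to let $m\to+\infty$.
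\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
The variable $\Gamma_n$ is uniform on $\{z\in\bbZ_+^d:|z|=n\}$. Indeed, if each point of this set has probability $\alpha$, then each $z\in\bbZ_+^d$ with $|z|=n+1$ has probability $\alpha\sum_iz_i/(n+d)$, which does not depend on $z$. Hence the probability $\mu(z)$ that $\Gamma$ visits $z$ satisfies $\mu(z)\leq c(1+|z|)^{1-d}$, and $\sum_{|z|=n}\mu(z)=1$ for all $n$.

Since $\sum_i\theta_x(z,z+\be_i)=\mu(z-x)$, Minkowski's inequality and stationarity yield
\[
\|K(x,y)\|_{L^q(\bbP)}\,\leq\,c\sum_e\theta_x(e)\theta_y(e)\,\leq\,c\sum_z\mu(z-x)\mu(z-y)\,.
\]
By symmetry it suffices to bound the contribution of those $z$ for which $n\ceq|z-x|\leq|z-y|$. They satisfy $n+|x-y|\leq3|z-y|$, so their contribution is at most $c\sum_{n\geq0}(1+n+|x-y|)^{1-d}\leq c(1+|x-y|)^{2-d}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thomson}]
Let $h\ceq g_\gL a$, extended by $0$ outside $\gL$, and put $\nabla_eh\ceq h(z)-h(z+\be_i)$ for $e=(z,z+\be_i)$. For $x\in\gL$ one has $a(x)=\sum_y\go_{x,y}(h(x)-h(y))$, whence $\langle a,h\rangle=\sum_e\go_e(\nabla_eh)^2\geq0$. Summing the increments of $h$ along the path $x+\Gamma$ and averaging, we also get $h(x)=\sum_e\theta_x(e)\nabla_eh$. Therefore, by the Cauchy-Schwarz inequality,
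\[
\langle a,h\rangle\,=\,\sum_e\Big(\sum_{x\in\gL}a(x)\theta_x(e)\Big)\nabla_eh\,\leq\,\langle a,Ka\rangle^{1/2}\,\langle a,h\rangle^{1/2}\,.\qedhere
\]
\end{proof}

\section{Recurrence and transience of the critical snake}\label{sec:transrec}

\subsection{Transience}\label{sec:trans}
\begin{proof}[Proof of Theorem~\ref{thm:main}.$(i)$]
A vertex of the spine has on average $\gs^2$ children off the spine, and each of them starts a critical tree. So generation $n$ of Kesten's tree has mean size $1+n\gs^2$, and given the environment, the mean number of visits to $x$ is $\sum_n(1+n\gs^2)P^n(0,x)$. With $k=|x|$, one has $P^k(x,0)>0$ and $P^n(0,x)P^k(x,0)\leq P^{n+k}(0,0)$. By Proposition~\ref{prop:return}, this mean is thus $\bbP$-a.s.\ finite for every $x$.
\end{proof}

\subsection{Recurrence}\label{sec:rec}
We work on a fixed network, with a fixed vertex $o$. From now on $|x|$ is the graph distance from $o$ to $x$. Define
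\begin{itemize}
\item $u(x)$, the probability that the walk started from $x$ and indexed by an \emph{unconditioned} BGW tree with offspring distribution $\bq$ visits $o$;
\item $v(x)$, the probability that the critical snake started from $x$ never visits $o$.
\end{itemize}
The root counts as a visit, so $u(o)=1$ and $v(o)=0$. Also $u>0$ everywhere, since the network is connected and $q_0<1$. We need two lemmas, of which only the first involves branching.

\begin{lemma}\label{lem:uv}
The functions $u$ and $v$ have the following properties.

$(i)$ $u\leq Pu$ and $v\leq Pv$ on $V\setminus\{o\}$.

$(ii)$ $u\,Pv-v\,Pu\geq0$ on $V$.

$(iii)$ $\sum_x\pi(x)u(x)^2<+\infty$.
\end{lemma}

For an integer $R\geq1$ and $h:V\to\R$, set
\[
A_R\,\ceq\,\{x:2R\leq|x|\leq3R\}\,,\qquad\|h\|_R^2\,\ceq\sum_{R\leq|x|\leq4R}\pi(x)h(x)^2\,.
\]
Sums over $x,y$ below are over ordered pairs.

\begin{lemma}[Caccioppoli's inequality]\label{lem:cacc}
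If $h\geq0$ on $V$ and $h\leq Ph$ on $V\setminus\{o\}$, then
\[
\sum_{x,y\in A_R}\go_{x,y}\big(h(x)-h(y)\big)^2\,\leq\,R^{-2}\,\|h\|_R^2\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Condition~\eqref{eq:volume} does not depend on the centre of the balls, so it suffices to show that an arbitrary vertex $o$ is a.s.\ visited infinitely often. This follows if $v\equiv0$. Indeed, for every $n$, the descendants of the $n$-th vertex of the spine form a critical snake started from the position of that vertex, so a.s.\ some vertex of generation at least $n$ is placed at $o$.

Consider the antisymmetric function
\[
J(x,y)\,\ceq\,\go_{x,y}\big(u(x)v(y)-v(x)u(y)\big)\,.
\]
Its divergence at $x$ is $\sum_yJ(x,y)=\pi(x)(u\,Pv-v\,Pu)(x)$. Summing over $x\in B_r$, the pairs inside $B_r$ cancel, and
\[
\Phi_r\,\ceq\,\sum_{x\in B_r}\pi(x)(u\,Pv-v\,Pu)(x)\,=\sum_{|x|=r,\;|y|=r+1}J(x,y)\,.
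\]
By Lemma~\ref{lem:uv}.$(ii)$, the flux $\Phi_r$ is non-negative and non-decreasing in $r$. Summing over $2R\leq r<3R$, we obtain
\[
R\,\Phi_{2R}\,\leq\sum_{x,y\in A_R}|J(x,y)|\,\leq\sum_{x,y\in A_R}\go_{x,y}\Big(u(x)\,|v(y)-v(x)|+v(x)\,|u(y)-u(x)|\Big)\,.
\]
Apply the Cauchy-Schwarz inequality to each of the two terms, and then Lemma~\ref{lem:cacc} to $v$ and to $u$, as Lemma~\ref{lem:uv}.$(i)$ allows. Each term is at most $R^{-1}\|u\|_R\|v\|_R$. Since $v\leq1$, this gives
\begin{equation}\label{eq:flux}
\Phi_{2R}\,\leq\,2\,\|u\|_R\,\big(R^{-4}\,\pi(B_{4R})\big)^{1/2}\,.
\end{equation}
Now $\|u\|_R\to0$ by Lemma~\ref{lem:uv}.$(iii)$, while the last factor is bounded along a subsequence by~\eqref{eq:volume}. Hence $\Phi_r=0$ for all $r$, that is, $u\,Pv=v\,Pu$ everywhere. As $u>0$, it follows that if $v$ vanishes at a vertex, then it vanishes at all its neighbours. Since $v(o)=0$, we conclude that $v\equiv0$.
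\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.$(ii)$]
For $d\leq4$, the expectation $\bbE[n^{-4}\pi(B_n)]$ is bounded in $n\geq1$. By Fatou's lemma, \eqref{eq:volume} holds $\bbP$-a.s., and Theorem~\ref{thm:volume} applies.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:uv}]
For $t\in[0,1]$, let $F(t)\ceq1-\sum_kq_k(1-t)^k$, so that $F'(t)=\sum_kkq_k(1-t)^{k-1}$. Decomposing each tree at its first generation, we find
\begin{equation}\label{eq:uv}
u\,=\,F(Pu)\qquad\text{and}\qquad v\,=\,F'(Pu)\,Pv\qquad\text{on }V\setminus\{o\}\,.
\end{equation}
For the second identity, note that when the root of Kesten's tree has $k$ children, one snake and $k-1$ unconditioned trees must independently avoid $o$. With $\kappa\ceq\sum_{k\geq2}q_k>0$, we have
\begin{equation}\label{eq:F}
F'(t)\,\leq\,1\qquad\text{and}\qquad tF'(t)\,\leq\,F(t)\,\leq\,t-\kappa t^2\,.
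\end{equation}
The first two inequalities hold because $F$ is concave, with $F(0)=0$ and $F'(0)=1$. For the third, write $t-F(t)=\sum_kq_k[(1-t)^k-1+kt]$. The bracket is non-decreasing in $k$, vanishes for $k=0,1$, and equals $t^2$ for $k=2$.

Statement $(i)$ follows from~\eqref{eq:uv} and~\eqref{eq:F}. So does $(ii)$, since away from $o$ one has $v\,Pu=Pu\,F'(Pu)\,Pv\leq F(Pu)\,Pv=u\,Pv$, while $v(o)=0$.

For $(iii)$, define $u_n$ as $u$, but counting only generations $0,\ldots,n$. Then $u_n$ has finite support and increases to $u$. Away from $o$,
\[
u_n\,\leq\,u_{n+1}\,=\,F(Pu_n)\,\leq\,Pu_n-\kappa(Pu_n)^2\,.
\]
In particular $u_n\leq Pu_n$ there, and so $\kappa u_n^2\leq Pu_n-u_n$. By the symmetry of $\go$, the sum of $\pi\,(Pu_n-u_n)$ over all of $V$ is zero. Consequently
\[
\kappa\sum_{x\neq o}\pi(x)u_n(x)^2\,\leq\,\pi(o)\big(u_n(o)-Pu_n(o)\big)\,\leq\,\pi(o)\,,
\]
and $(iii)$ follows by monotone convergence.
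\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cacc}]
Let $\phi_x$ be the function of $|x|$ that equals $1$ on $[2R,3R]$, vanishes outside $(R,4R)$, and is linear on $[R,2R]$ and on $[3R,4R]$. Writing $h_x=h(x)$, one has the identity
\[
(\phi_xh_x-\phi_yh_y)^2\,=\,h_xh_y(\phi_x-\phi_y)^2+(\phi_x^2h_x-\phi_y^2h_y)(h_x-h_y)\,.
\]
Multiply it by $\go_{x,y}$ and sum over $x,y\in V$. Since $\phi=1$ on $A_R$, the left-hand side dominates the sum we wish to bound. The last term contributes $2\sum_x\pi(x)\phi_x^2h_x(h-Ph)(x)$, which is non-positive because $\phi_o=0$. Finally, for neighbours $x,y$ one has $|\phi_x-\phi_y|\leq1/R$, and $\phi_x=\phi_y$ unless both $|x|$ and $|y|$ lie in $[R,4R]$. As $h_xh_y\leq(h_x^2+h_y^2)/2$, the remaining term contributes at most $R^{-2}\|h\|_R^2$.
\end{proof}

\begin{remark}\label{rem:sum}
In Theorem~\ref{thm:volume}, one may replace~\eqref{eq:volume} by $\sum_n n^3/\pi(B_n)=+\infty$. Indeed, if $\Phi$ is not identically zero, then~\eqref{eq:flux} gives $R^3/\pi(B_{4R})\leq c\,\|u\|_R^2/R$ for large $R$. The right-hand side is summable in $R$, by Lemma~\ref{lem:uv}.$(iii)$ and because the sum of $1/R$ over $|x|/4\leq R\leq|x|$ is bounded in $x$. Hence $\sum_n n^3/\pi(B_n)<+\infty$.
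\end{remark}

\begin{remark}
The random traps of~\cite{LSS24} are the environments with $\go_{x,y}=1/(2d)$ for $x\sim y$ and random loops $\go_{x,x}$. So Theorem~\ref{thm:main}.$(ii)$ also contains the recurrence statement~\cite[Theorem~1.7.$(ii)$]{LSS24}, without its ergodicity and correlation assumptions. For the transience of traps when $d\geq5$, $\gs^2<+\infty$ and $\sup_x\bbE\pi(x)<+\infty$, the argument of~\cite{LSS24} is already short, and we only recall it. Loops do not affect $g(x,y)\ceq\sum_nP^n(x,y)/\pi(y)$, which is therefore the Green's function of the simple random walk and satisfies $g(0,x)\leq c(1+|x|)^{2-d}$. Hence $\sum_x\pi(x)g(0,x)^2$ has finite mean. This sum equals $\pi(0)^{-1}\sum_n(n+1)P^n(0,0)$, and one concludes as in Section~\ref{sec:trans}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL07}
D.~Aldous and R.~Lyons.
\newblock Processes on unimodular random networks.
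\newblock {\em Electron. J. Probab.}, 12:1454--1508, 2007.

\bibitem{AH21}
S.~Andres and N.~Halberstam.
\newblock Lower Gaussian heat kernel bounds for the random conductance model in a degenerate ergodic environment.
\newblock {\em Stochastic Process. Appl.}, 139:212--228, 2021.

\bibitem{Aur26}
A.~Aurillard.
\newblock Recurrence and capacity of stable branching random walks.
\newblock arXiv:2608.30668, 2026.

\bibitem{BC12}
I.~Benjamini and N.~Curien.
\newblock Recurrence of the $\mathbb{Z}^d$-valued infinite snake via unimodularity.
\newblock {\em Electron. Commun. Probab.}, 17:1--10, 2012.

\bibitem{DIP89}
D.~A. Dawson, I.~Iscoe, and E.~A. Perkins.
\newblock Super-Brownian motion: path properties and hitting probabilities.
\newblock {\em Probab. Theory Related Fields}, 83:135--205, 1989.

\bibitem{FG19}
S.~Faraji and A.~Grigor'yan.
\newblock On biparabolicity of Riemannian manifolds.
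\newblock {\em Rev. Mat. Iberoam.}, 35:2025--2034, 2019.

\bibitem{FM06}
L.~R.~G. Fontes and P.~Mathieu.
\newblock On symmetric random walks with random conductances on $\mathbb{Z}^d$.
\newblock {\em Probab. Theory Related Fields}, 134:565--602, 2006.

\bibitem{GHHS26}
Q.~Gu, L.~Hao, X.~Huang, and Y.~Sun.
\newblock Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs.
\newblock arXiv:2604.24932, 2026.

\bibitem{HS24}
L.~Hao and Y.~Sun.
\newblock $L^p$-parabolicity, the $L^q$-Liouville property, and nonlinear elliptic systems on weighted graphs.
\newblock arXiv:2412.15420, 2024.

\bibitem{HK14}
B.~Hua and M.~Keller.
\newblock Harmonic functions of general graph Laplacians.
\newblock {\em Calc. Var. Partial Differential Equations}, 51:343--362, 2014.

\bibitem{Kar82}
L.~Karp.
\newblock Subharmonic functions on real and complex manifolds.
\newblock {\em Math. Z.}, 179:535--554, 1982.

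\bibitem{Kes86}
H.~Kesten.
\newblock Subdiffusive behavior of random walk on a random cluster.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 22(4):425--487, 1986.

\bibitem{LGL16}
J.-F. Le~Gall and S.~Lin.
\newblock The range of tree-indexed random walk.
\newblock {\em J. Inst. Math. Jussieu}, 15(2):271--317, 2016.

\bibitem{LSS24}
A.~Legrand, C.~Sabot, and B.~Schapira.
\newblock Recurrence and transience of the critical random walk snake in random conductances.
\newblock arXiv:2406.17622, 2024.

\bibitem{LP10}
D.~A. Levin and Y.~Peres.
\newblock P\'olya's theorem on random walks via P\'olya's urn.
\newblock {\em Amer. Math. Monthly}, 117(3):220--231, 2010.

\bibitem{Lyo17}
R.~Lyons.
\newblock Monotonicity of average return probabilities for random walks in random environments.
\newblock arXiv:1705.07451, 2017.

\bibitem{LP16}
R.~Lyons and Y.~Peres.
\newblock {\em Probability on Trees and Networks}.
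\newblock Cambridge University Press, New York, 2016.

\bibitem{RT24}
L.~Rey and A.~Teixeira.
\newblock Can one condition a killed random walk to survive?
\newblock arXiv:2406.12328, 2024.

\bibitem{Yau76}
S.-T. Yau.
\newblock Some function-theoretic properties of complete Riemannian manifold and their applications to geometry.
\newblock {\em Indiana Univ. Math. J.}, 25:659--670, 1976.

\bibitem{Zhu17}
Q.~Zhu.
\newblock On the critical branching random walk III: the critical dimension.
\newblock arXiv:1701.08917, 2017.

\end{thebibliography}

\end{document}
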